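\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\newtheorem{intro-proposition}[intro]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
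\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sD}{\mathscr D}
\newcommand{\bD}{\mathbf D}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DB}{\underline{\Omega}}

\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[An Ein--Lazarsfeld theorem for Gorenstein varieties]{An Ein--Lazarsfeld theorem for Gorenstein varieties via Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar conjectured that $\chi(\omega_X)>0$ for varieties of general type and maximal Albanese dimension. Ein and Lazarsfeld disproved this with a finite cover of an abelian threefold whose singularities have index two. We prove that the inequality holds for all Gorenstein stable varieties that are finite over an abelian variety, in every dimension and without assuming normality. It follows from a non-vanishing theorem for mixed Hodge modules whose lowest Hodge piece is an ample line bundle. That theorem applies to morphisms with fibers of any dimension, provided that the line bundle is relatively generated.
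\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generic vanishing turns Euler characteristics into dimensions of spaces of sections, so it matters in applications whether these Euler characteristics are positive. For a coherent sheaf $F$ on a projective variety $X$, consider the cohomological support loci
\[V^i(F)=\{\alpha\in\Pic^0(X)\mid H^i(X,F\otimes\alpha)\neq0\}.\]
We call $F$ a \emph{$GV$-sheaf} if $\codim V^i(F)\ge i$ for all $i$. Such a sheaf has $\chi(F)\ge0$, with strict inequality exactly when $V^0(F)=\Pic^0(X)$. Green and Lazarsfeld \cite{GL} proved that $\omega_X$ is a $GV$-sheaf when $X$ is smooth of maximal Albanese dimension. Koll\'ar \cite{Kol} conjectured that, if $X$ is also of general type, then
\begin{equation}\label{kollar}
\chi(\omega_X)>0.
\end{equation}
Ein and Lazarsfeld \cite{EL} proved \eqref{kollar} when the Albanese image is not fibered by tori. They also found a counterexample, whose canonical model is a finite cover of an abelian threefold with singularities of type $\frac12(1,1,1)$. Varieties violating \eqref{kollar} were later studied by Chen, Debarre and Jiang \cite{CDJ}, \cite{CJ}.

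This example suggests asking which singularities are compatible with \eqref{kollar}. For singular varieties even the weak inequality needs care, since Hacon and Kov\'acs \cite{HK} showed that $\omega_X$ need not be a $GV$-sheaf on a Gorenstein log canonical variety of maximal Albanese dimension. Vo \cite{Vo} accounted for this failure by proving generic vanishing theorems for Du Bois complexes and their duals. He deduced that $\chi(\omega_X)\ge0$ for normal Du Bois varieties of maximal Albanese dimension, provided that the local cohomological defect is zero and no singular stratum is contracted.

In this article we prove the strict inequality for Gorenstein varieties. Our varieties are reduced and equidimensional, but need not be normal or irreducible. Semi-log canonical singularities are Du Bois \cite{KK}, \cite{Kol13}, so the results apply to Gorenstein stable varieties. Given a morphism $a:X\to A$, a line bundle $L$ on $X$ is \emph{$a$-generated} if $a^*a_*L\to L$ is surjective.

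\begin{intro-theorem}\label{thmA}
Let $X$ be a projective Gorenstein variety with Du Bois singularities and $\omega_X$ ample. Let $a:X\to A$ be a morphism to an abelian variety such that $\omega_X$ is $a$-generated. Then $\chi(a_*\omega_X)>0$, and
\[H^0(X,\omega_X\otimes a^*\alpha)\neq0\quad\text{for all }\alpha\in\Pic^0(A).\]
\end{intro-theorem}

The fibers of $a$ may have any dimension, and $a$ may contract singular strata. Relative generation is automatic when $a$ is finite, and in that case there is an intrinsic statement. We say that $\Pic^0(X)$ \emph{detects curves} if $\Pic^0(X)\to\Pic^0(C^\nu)$ is nonzero for the normalization $C^\nu$ of every irreducible curve $C\subseteq X$. This holds if $X$ is finite over an abelian variety. It also holds for some non-normal varieties that have no nonconstant morphism to an abelian variety (Example \ref{examples}).

\begin{intro-theorem}\label{thmB}
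Let $X$ be a projective variety such that $\Pic^0(X)$ detects curves. Assume that $X$ is Du Bois outside a finite set. Then
\begin{enumerate}
\item $\omega_X$ is a $GV$-sheaf.
\item If $X$ is Gorenstein and $\omega_X$ is ample, then $\chi(\omega_X)>0$.
\end{enumerate}
\end{intro-theorem}

The main assertion is (2); part (1) is a d\'evissage to the theorem of Popa and Schnell \cite{PS13}, in the spirit of \cite{Vo}. By the example of Ein and Lazarsfeld, (2) fails already for terminal threefolds of index two. For Koll\'ar's original question we obtain the following.

\begin{intro-corollary}\label{corC}
Let $X$ be a projective variety of general type with Gorenstein canonical singularities. Let $a:X\to A$ be a morphism to an abelian variety, generically finite onto its image. If $\omega_X$ is $a$-generated, then $\chi(\omega_X)>0$.
\end{intro-corollary}

One would like to assume here only that $\omega_X$ is nef, which would give \eqref{kollar} for every Gorenstein minimal model. We have not been able to prove or disprove this stronger statement; see Remark \ref{limits}.

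The proof combines two known ideas. The first is the decomposition of Chen and Jiang \cite{CJ}, in the form given for Hodge modules by Pareschi, Popa and Schnell \cite{PPS}. The second is the covering argument of Popa and Schnell \cite{PS14} on zeros of one-forms, which goes back to Viehweg and Zuo \cite{VZ}. For smooth $X$, our results follow quickly from \cite{PPS} and \cite{PS14}, and may be known to experts. For singular $X$, we pass to a simple subquotient of the dual of the trivial Hodge module, whose lowest Hodge piece is the restriction of $\omega_X$ to a subvariety. If the Euler characteristic vanishes, the decomposition gives sections that are flat in some direction on $A$. The Gorenstein condition lets us divide by such a section, which produces vector fields preserving the lowest Hodge piece. We then show that these vector fields are incompatible with ampleness.

The same argument applies to the singular locus, and shows that the Euler characteristic detects non-rational singularities.

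\begin{intro-proposition}\label{propD}
Let $X$ be as in Theorem \ref{thmB}(2), let $\tilde X\to X$ be a resolution, and let $c$ be the number of connected components of the locus where $X$ does not have rational singularities. Then
\[\chi(\omega_X)\ge\chi(\omega_{\tilde X})+c.\]
In particular, $X$ has rational singularities if and only if $\chi(\omega_X)=\chi(\omega_{\tilde X})$.
\end{intro-proposition}

\section{Preliminaries}

The ground field is $\CC$. All $\sD$-modules are right modules. We write $\DD_X$ for Grothendieck duality and $\bD_X$ for duality of mixed Hodge modules.

\subsection{Mixed Hodge modules and the lowest Hodge piece}

Let $X$ be embedded in a smooth variety $Y$, and let $M$ be a mixed Hodge module on $X$ with underlying filtered $\sD_Y$-module $(\cM,F)$. We write $F_kM$ for $F_k\cM$. For $M\ne0$, put
\[p(M)=\min\{k\mid F_kM\neq0\},\qquad S(M)=F_{p(M)}M.\]
The sheaf $S(M)=\gr^F_{p(M)}\DR(M)$ is the \emph{lowest Hodge piece} of $M$. It is a coherent $\cO_X$-module and does not depend on the embedding. We use the following standard facts from \cite{Sa88}, \cite{Sa90}, \cite{Sa91}.

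\begin{proposition}\label{basic}
\leavevmode
\begin{enumerate}
\item The functors $M\mapsto F_kM$ are exact.
\item Every mixed Hodge module has finite length. A simple one is pure and polarizable, with strict support an irreducible subvariety.
\item If $N$ has strict support $Z$, then its $\sD$-module has no nonzero local section supported on a proper closed subset of $Z$, and $S(N)$ is a torsion-free $\cO_Z$-module.
\item Let $g:X\to X'$ be projective, and suppose that $F_{p-1}M=0$. Then
\[F_{p-1}H^0g_*M=0\quad\text{and}\quad F_pH^0g_*M\cong g_*F_pM,\]
functorially in $M$. If $M$ is pure, so is $H^0g_*M$.
\end{enumerate}
\end{proposition}

We also need the full associated graded module of a direct image. Let $a:X\to A$ be a morphism from a projective variety to an abelian variety, and let $V=H^0(A,T_A)$. A projective embedding $X\subseteq\PP$ gives an embedding
\[X\subseteq Y=A\times\PP,\qquad T_Y=(V\otimes\cO_Y)\oplus T_{Y/A},\]
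and $a$ is the restriction of the projection $\pr:Y\to A$. For a graded $\Sym T_Y$-module $\cG$, consider the Koszul complex
\[K(\cG)=\Big[\cdots\to\cG\otimes\textstyle\bigwedge^2T_{Y/A}\to\cG\otimes T_{Y/A}\to\cG\Big]\]
in cohomological degrees $-\dim\PP,\dots,0$. It is a complex of graded $\Sym T_Y$-modules, with $T_{Y/A}$ in internal degree one. The strictness of direct images \cite{Sa88}, \cite{Sa90} gives an isomorphism of graded $\cO_A\otimes\Sym V$-modules
\begin{equation}\label{laumon}
\gr^F(H^0a_*M)\cong R^0\pr_*K(\gr^F\cM).
\end{equation}

\subsection{The Du Bois complex and the dualizing sheaf}\label{sec:DB}

Let $X$ be a projective variety of dimension $n$, and put
\[M_X=H^0\bD_X(\QQ^H_X[n]).\]
Saito \cite{Sa00} proved that $\DB^k_X\cong\gr^F_{-k}\DR(\QQ^H_X[n])[k-n]$ for all $k$. By duality, $\gr^F_k\DR\bD_X(\QQ^H_X[n])$ vanishes for $k<0$ and equals $\DD_X(\DB^0_X)[-n]$ for $k=0$. As in \cite{Vo}, strictness then gives
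\[F_{-1}M_X=0,\qquad F_0M_X\cong\cH^{-n}\DD_X(\DB^0_X).\]
By the injectivity theorem of Kov\'acs and Schwede \cite[Theorem 3.3]{KS}, the dual of $\cO_X\to\DB^0_X$ is injective on cohomology sheaves. Hence $F_0M_X$ is a subsheaf of $\omega_X$, and the two agree on the Du Bois locus.

The intersection complex $\IC_X\QQ^H(n)$ is a subobject of $M_X$. Its lowest Hodge piece is $\mu_*\omega_{\tilde X}$, where $\mu:\tilde X\to X$ is a resolution \cite{Sa90}, \cite{Sa91}. The trace map therefore factors as
\begin{equation}\label{inclusions}
\mu_*\omega_{\tilde X}\subseteq F_0M_X\subseteq\omega_X.
\end{equation}

\subsection{Hodge modules on abelian varieties}

We begin with the generic vanishing theorem for Hodge modules.

\begin{theorem}[{\cite{PS13}}]\label{GV}
Let $M$ be a mixed Hodge module on an abelian variety $A$. For every $k$, the sheaf $\gr^F_k\cM$ is a $GV$-sheaf, and $\HH^i(A,\gr^F_k\DR(M)\otimes\alpha)=0$ for $i>0$ and general $\alpha\in\Pic^0(A)$.
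\end{theorem}

The next lemma is the form in which generic vanishing enters \cite{PS14}. We include a proof.

\begin{lemma}\label{free}
For very general $\alpha\in\Pic^0(A)$, the graded $\Sym V$-module
\[E=\bigoplus_kH^0(A,\gr^F_k\cM\otimes\alpha)\]
is free.
\end{lemma}

\begin{proof}
The group $\HH^{-1}(A,\gr^F_k\DR(M)\otimes\alpha)$ is dual to $\HH^{1}(A,\gr^F_{-k}\DR(\bD_AM)\otimes\alpha^{-1})$. By Theorem \ref{GV}, for very general $\alpha$ it vanishes for all $k$, and the sheaves $\gr^F_k\cM\otimes\alpha$ have no higher cohomology. Since $T_A=V\otimes\cO_A$, the hypercohomology of $\gr^F\DR(M)\otimes\alpha$ is then computed by the Koszul complex $E\otimes\bigwedge^\bullet V$. Thus $\Tor_1^{\Sym V}(E,\CC)=0$. The grading of $E$ is bounded below, so $E$ is free by the graded Nakayama lemma.
\end{proof}

Our other tool is the structure theorem of Pareschi, Popa and Schnell, from which they derive \cite[Theorem D]{PPS}. Recall that a sheaf $F$ on an abelian variety is \emph{M-regular} if $\codim V^i(F)>i$ for all $i>0$. A nonzero M-regular sheaf has $\chi(F)>0$ \cite{PP}.

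\begin{theorem}[{\cite{PPS}}]\label{structure}
Let $Q$ be a polarizable pure Hodge module on $A$. Up to the usual shifts in indexing, its filtered $\sD$-module decomposes as
\[(\cQ,F)\cong\bigoplus_jq_j^*(\cN_j,F)\otimes(L_j,\nabla_j).\]
Here $q_j:A\to A_j$ is a surjective homomorphism with connected fibers, $(L_j,\nabla_j)$ is a unitary flat line bundle, and $(\cN_j,F)$ is a filtered $\sD_{A_j}$-module all of whose graded pieces are M-regular.
\end{theorem}

\begin{corollary}\label{flat}
Suppose that $F_{p-1}Q=0$ and $\chi(F_pQ)=0$. Then there are a decomposition $F_pQ=S_1\oplus\dots\oplus S_r$ of $\cO_A$-modules and nonzero vectors $\xi_1,\dots,\xi_r\in V$ such that $S_j\cdot\xi_j\subseteq F_pQ$ for all $j$.
\end{corollary}

\begin{proof}
Let the $S_j$ be the nonzero summands of $F_pQ$ given by Theorem \ref{structure}. They are $GV$-sheaves, so each has $\chi(S_j)=0$. If $q_j$ were an isomorphism, then $S_j$ would be M-regular, and $\chi(S_j)$ would be positive. Hence there is a nonzero $\xi_j\in V$ tangent to $\ker q_j$. This vector field preserves each step of the filtration on $q_j^*\cN_j\otimes L_j$.
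\end{proof}

\section{Positivity of the Euler characteristic for singular varieties}

All the results in the introduction are deduced from the following statement.

\subsection{Hodge modules with invertible lowest piece}

\begin{theorem}\label{key}
Let $a:X\to A$ be a morphism from a projective variety to an abelian variety. Let $M$ be a mixed Hodge module on $X$ such that $S(M)$ is an ample, $a$-generated line bundle on $X$. Then $\chi(a_*S(M))>0$.
\end{theorem}

We first work with a pure Hodge module. Fix an irreducible projective variety $Z$, a morphism $a:Z\to A$, and a pure Hodge module $N$ with strict support $Z$ such that $L=S(N)$ is a line bundle on $Z$. Put $p=p(N)$, embed $Z$ in $Y=A\times\PP$ as above, and let $\cN$ be the underlying $\sD_Y$-module. Consider the sheaf of vector fields preserving the lowest Hodge piece,
\[\cT=\{v\in T_Y\mid L\cdot v\subseteq L\}.\]
It is the kernel of the $\cO_Y$-linear map $T_Y\to\cH om(L,\gr^F_{p+1}\cN)$, so it is an $\cO_Y$-submodule of $T_Y$.

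\begin{definition}
A vector $\xi\in V$ \emph{lifts at} $z\in Z$ if $\xi\in\cT_z+(T_{Y/A})_z$. A \emph{lifting system} for $N$ is a finite set of nonzero vectors in $V$ such that, at every point of $Z$, at least one of them lifts.
\end{definition}

\begin{lemma}\label{lifting}
Let $Q\subseteq H^0a_*N$ be a Hodge submodule. Suppose that the subsheaf $F_pQ\subseteq a_*L$ generates $L$, and that $\chi(F_pQ)=0$. Then $N$ has a lifting system.
\end{lemma}

\begin{proof}
The module $Q$ is pure and $F_{p-1}Q=0$, so we may take $S_j$ and $\xi_j$ as in Corollary \ref{flat}. Let $z\in Z$. The fiber of $L$ at $z$ is one-dimensional and is spanned by the images of the $S_j$. Hence, for some $j$, there is a section $s$ of $S_j$ near $a(z)$ that generates $L_z$.

The class of $s\cdot\xi_j$ in $\gr^F_{p+1}H^0a_*N$ is zero. By \eqref{laumon}, this sheaf is $R^0\pr_*$ of the complex
\[C=\big[L\otimes T_{Y/A}\to\gr^F_{p+1}\cN\big]\]
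in degrees $-1$ and $0$. Applying the edge map $R^0\pr_*C\to\pr_*\cH^0C$, we see that the section $s\cdot\xi_j$ of $\gr^F_{p+1}\cN$ lies locally in the image of $L\otimes T_{Y/A}$. Since $s$ generates $L_z$, there is $\theta\in(T_{Y/A})_z$ such that
\[s\cdot\xi_j=s\cdot\theta\quad\text{in }(\gr^F_{p+1}\cN)_z.\]
Thus $\xi_j-\theta\in\cT_z$, and $\xi_j$ lifts at $z$.
\end{proof}

Next we use a cyclic cover to remove an ample factor from $L$ while keeping the action of $\cT$. This is a version with coefficients of the construction in \cite{VZ} and \cite{PS14}.

\begin{lemma}\label{cover}
Let $B$ be an ample line bundle on $Z$. There is a mixed Hodge module $N'$ on $Z$ with $p(N')=p$, together with an inclusion $L\otimes B^{-1}\subseteq S(N')$, such that
\[(L\otimes B^{-1})\cdot\cT\subseteq S(N')\]
in the $\sD_Y$-module $\cN'$ underlying $N'$.
\end{lemma}

\begin{proof}
Fix a Whitney stratification of $Z\subseteq Y$ along which $N$ is constructible. Choose $m\ge2$ such that $B^m$ is very ample. By Bertini's theorem, the zero locus $D$ of a general section of $B^m$ is transverse to all the strata. Let
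\[\pi:Z'=\Spec_Z\bigoplus_{i=0}^{m-1}B^{-i}\to Z\]
be the associated cyclic cover, and put $N'=\pi_*\pi^*N$.

We describe $N'$ on a small affine open set $U\subseteq Y$. Let $t$ be a generator of $B^{-1}$ on $Z\cap U$, and extend $t^m\in\cO(Z\cap U)$ to a function $f$ on $U$. At a point $z\in D\cap U$, the covector $df$ is nonzero on the stratum through $z$. After shrinking $U$, the variety $U'=\{t^m=f\}\subseteq U\times\mathbb A^1$ is therefore smooth. The projection $U'\to U$ extends $\pi$, and we denote it by the same letter.

This map is finite and flat, and it is \'etale where $f\ne0$. Over $z\in D$, the kernel of its codifferential is spanned by $df$. The fiber at $z$ of the characteristic variety of $\cN$ lies in the conormal space of the stratum through $z$, so it contains no nonzero multiple of $df$. Hence $\pi$ is non-characteristic for $(\cN,F)$. By Saito's description of non-characteristic inverse images \cite[Lemma 2.25]{Sa90}, $\pi^*N$ is a mixed Hodge module, and its filtered $\sD_{U'}$-module is
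\[\cN_1=\pi^*\cN\otimes\omega_{U'/U},\qquad F_k\cN_1=\pi^*F_k\cN\otimes\omega_{U'/U}.\]
Under the canonical trivialization on the \'etale locus, $\omega_{U'/U}=t^{1-m}\cO_{U'}$.

By Proposition \ref{basic}(3), $\cN$ has no $f$-torsion. Since $\pi$ is flat, $\cN_1$ embeds in $\cN_1[f^{-1}]$. The direct image of holonomic $\sD$-modules under a finite morphism is exact and commutes with this localization. It follows that $N'$ is a mixed Hodge module and that, on $U$,
\[\cN'\subseteq\cN'[f^{-1}]=\bigoplus_{i=0}^{m-1}\cN[f^{-1}]\,t^{-i}.\]
By Proposition \ref{basic}(4), we have $p(N')=p$ and
\[S(N')=\bigoplus_{i=0}^{m-1}L\,t^{-i}.\]

For a section $s$ of $L$, the element $st=(fs)t^{1-m}$ belongs to $S(N')$. So the canonical inclusion $L\otimes B^{-1}\subseteq L\otimes\pi_*\cO_{Z'}=S(N')$ on $Z\smallsetminus D$ extends across $D$. The local extensions are unique, and they glue to an inclusion on $Z$. Finally, for $v\in\cT$ the Leibniz rule gives
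\[(st)\cdot v=(s\cdot v)\,t-\tfrac1m\,v(f)\,s\,t^{1-m}.\]
The first term lies in $S(N')$ because $s\cdot v\in L$, and the second lies in $L\,t^{1-m}\subseteq S(N')$.
\end{proof}

\begin{proposition}\label{obstruction}
Let $H$ be the square of an ample line bundle on $A$. If $L\otimes a^*H^{-1}$ is ample, then $N$ has no lifting system.
\end{proposition}

\begin{proof}
Suppose that $\xi_1,\dots,\xi_r$ is a lifting system, and consider the nonzero polynomial $\Phi=\xi_1\cdots\xi_r\in\Sym V$. Lemma \ref{cover}, applied to $B=L\otimes a^*H^{-1}$, gives an inclusion $a^*H\subseteq\gr^F_p\cN'$ whose image is annihilated by $\cT$. It extends to a morphism of graded $\Sym T_Y$-modules
\[\cG=a^*H\otimes_{\cO_Y}\Sym(T_Y/\cT)\longrightarrow\gr^F\cN',\]
where $a^*H$ is viewed as a sheaf on $Y$ supported on $Z$, and is placed in degree $p$. By \eqref{laumon}, we obtain a morphism of graded $\cO_A\otimes\Sym V$-modules
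\[\varphi:R^0\pr_*K(\cG)\longrightarrow\gr^F(H^0a_*N').\]
In degree $p$, this is the inclusion $a_*a^*H\subseteq a_*S(N')$.

The cohomology sheaves of $K(\cG)$ are annihilated by $\cT$. They are also annihilated by $T_{Y/A}$, since $K(\cG)$ is a Koszul complex. They are supported on $Z$, and at each point of $Z$ some $\xi_j$ lies in $\cT+T_{Y/A}$. Hence they are annihilated by $\Phi$. The hypercohomology spectral sequence now shows that $\Phi^{\dim\PP+1}$ annihilates the source of $\varphi$.

Let $\alpha\in\Pic^0(A)$ be very general. The line bundle $H\otimes\alpha$ is the square of an ample line bundle, so it is globally generated. It therefore has a section whose pullback to $Z$ is nonzero. The image of this section under $\varphi$ is a nonzero element of
\[\bigoplus_kH^0\big(A,\gr^F_k(H^0a_*N')\otimes\alpha\big)\]
that is annihilated by a power of $\Phi$. This contradicts Lemma \ref{free}.
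\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Write $L=S(M)$ and $p=p(M)$. The sheaf $a_*L=F_pH^0a_*M$ is a $GV$-sheaf by Theorem \ref{GV}, so $\chi(a_*L)\ge0$. Suppose that $\chi(a_*L)=0$.

Let $H$ be the square of an ample line bundle on $A$. For $k\gg0$, the class $L-k^{-2}a^*H$ is ample. Make the \'etale base change by the multiplication map $[k]:A\to A$. This preserves the hypotheses and multiplies $\chi(a_*L)$ by $\deg[k]$. Since $[k]^*H\equiv k^2H$, we may thus assume that $L\otimes a^*H^{-1}$ is ample.

Choose a composition series $0=M_0\subset\dots\subset M_\ell=M$, and let $j$ be the largest index with $F_p(M_j/M_{j-1})\neq0$. Then $F_pM_j=L$. Replacing $M$ by $M_j$, we get a surjection $M\to N$ onto a simple Hodge module with $p(N)=p$. Let $Z$ be its support. The sheaf $S(N)$ is a quotient of $L$ and a nonzero torsion-free $\cO_Z$-module, so
\[S(N)=L|_Z.\]

Let $Q$ be the image of $H^0a_*M\to H^0a_*N$, and let $Q'$ be the kernel. By Proposition \ref{basic}, there is an exact sequence
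\[0\to F_pQ'\to a_*L\to F_pQ\to0,\]
and $F_pQ$ is the image of the restriction map $a_*L\to a_*(L|_Z)$. The outer terms are $GV$-sheaves by Theorem \ref{GV}, so $\chi(F_pQ)=0$. Moreover, $F_pQ$ generates $L|_Z$, because $L$ is $a$-generated. By Lemma \ref{lifting}, $N$ has a lifting system. This contradicts Proposition \ref{obstruction}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $X$ is Du Bois, Section \ref{sec:DB} gives $\omega_X=S(M_X)$. Theorem \ref{key} shows that $\chi(a_*\omega_X)>0$. The sheaf $a_*\omega_X$ is a $GV$-sheaf by Theorem \ref{GV}, so $H^0(A,a_*\omega_X\otimes\alpha)\neq0$ for general $\alpha$. By semicontinuity, this holds for all $\alpha$.
\end{proof}

For Theorem \ref{thmB}, we use a different abelian variety for each composition factor of $M_X$.

\begin{lemma}\label{factor}
Let $X$ be a projective variety such that $\Pic^0(X)$ detects curves, and let $N$ be a simple Hodge module on $X$. Then
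\begin{enumerate}
\item $S(N)$ is a $GV$-sheaf on $X$.
\item If $S(N)$ is a quotient of an ample line bundle on $X$, then $\chi(S(N))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the support of $N$, and let $\nu:Z^\nu\to Z$ be the normalization. Since $Z^\nu$ is normal and projective, $\Pic^0(Z^\nu)$ is an abelian variety, and there is an Albanese morphism from $Z^\nu$ to its dual. The image of $\Pic^0(X)$ in $\Pic^0(Z^\nu)$ is an abelian subvariety. Let $A$ be the dual of this subvariety. We obtain a morphism $a:Z^\nu\to A$ and a surjective homomorphism $\rho:\Pic^0(X)\to\Pic^0(A)$ such that
\[\nu^*(\alpha|_Z)\cong a^*\rho(\alpha)\quad\text{for all }\alpha\in\Pic^0(X).\]
If $a$ contracted a curve $C$, then $\Pic^0(X)$ would have finite image in the Picard group of the normalization of $\nu(C)$. This image would be zero by connectedness, contrary to the hypothesis. Hence $a$ is finite.

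Let $N^\nu$ be the pure Hodge module with strict support $Z^\nu$ that agrees generically with $N$. Finite direct images preserve intermediate extensions, so $N=\nu_*N^\nu$ and $S(N)=\nu_*S(N^\nu)$. Therefore
\[V^i(S(N))=\rho^{-1}V^i\big(S(a_*N^\nu)\big).\]
Taking preimages under a surjective homomorphism preserves codimension, so (1) follows from Theorem \ref{GV}.

In (2), torsion-freeness implies that $S(N)$ is an ample line bundle on $Z$. The algebra $\nu_*\cO_{Z^\nu}$ acts faithfully on it by $\cO_Z$-linear endomorphisms. Thus $\nu_*\cO_{Z^\nu}=\cO_Z$, that is, $Z$ is normal. Now Theorem \ref{key} applies to the finite morphism $a:Z\to A$, and gives $\chi(S(N))=\chi(a_*S(N))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A composition series of $M_X$ induces a finite filtration of $F_0M_X$. Its nonzero graded pieces have the form $S(N)$ with $N$ simple, so they are $GV$-sheaves by Lemma \ref{factor}(1). The quotient $\omega_X/F_0M_X$ has finite length, so it is also a $GV$-sheaf. An extension of $GV$-sheaves is a $GV$-sheaf, and this proves (1).

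All these pieces have non-negative Euler characteristic, so for (2) it suffices to find one with positive Euler characteristic. If $\omega_X/F_0M_X\neq0$, we take this quotient. Otherwise the last nonzero graded piece is a quotient of $\omega_X$, and Lemma \ref{factor}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Every rational curve on $X$ is contracted by $a$, so $\omega_X$ has non-negative degree on it. By the cone theorem, $\omega_X$ is nef. The basepoint-free theorem gives a birational morphism $\phi:X\to X_c$ to the canonical model, where $\omega_{X_c}$ is an ample line bundle and $\phi^*\omega_{X_c}=\omega_X$; see \cite{KM} for both theorems.

The singularities of $X_c$ are canonical, hence rational. It follows that $X_c$ is Gorenstein and Du Bois, and that $a=a_c\circ\phi$ for a morphism $a_c:X_c\to A$. Since $a_{c*}\omega_{X_c}=a_*\omega_X$ and $\phi$ is surjective, $\omega_{X_c}$ is $a_c$-generated. Theorem \ref{thmA} now gives $\chi(a_*\omega_X)>0$. Finally, $R^ia_*\omega_X=0$ for $i>0$, by Grauert--Riemenschneider vanishing on a resolution of $X$. Hence $\chi(\omega_X)=\chi(a_*\omega_X)$.
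\end{proof}

\begin{example}\label{examples}
\leavevmode
\begin{enumerate}
\item \emph{The Gorenstein condition is needed.} Let $C\to E$ be a branched double cover of an elliptic curve, with involution $\iota$. The threefold of \cite[Example 1.13]{EL} is $X=C^3/(\iota,\iota,\iota)$, with its finite map $a:X\to E^3$. It has terminal singularities, and $2K_X$ is an ample Cartier divisor. There are line bundles $L_i$, pulled back from the $i$-th factor of $E^3$, such that
\[a_*\omega_X\cong\cO\oplus(L_1\otimes L_2)\oplus(L_1\otimes L_3)\oplus(L_2\otimes L_3).\]
Thus $\chi(\omega_X)=0$. At a singular point, each of the last three summands supplies one of the three generators of $\omega_X$. No single section generates, so the division in Lemma \ref{lifting} is impossible.

\item \emph{Varieties without morphisms to abelian varieties.} Let $C$ be a smooth curve of genus at least two. Choose $x,y\in C$ such that $x-y$ generates a Zariski dense subgroup of the Jacobian $J(C)$, and let $C_0$ be the nodal curve obtained by identifying $x$ and $y$. A morphism from $C_0$ to an abelian variety induces a homomorphism on $J(C)$ that kills $x-y$, so it is constant. The same is then true of morphisms from $X=C_0^n$. On the other hand, $\Pic^0(X)$ surjects onto $J(C)^n$, so it detects curves, and Theorem \ref{thmB} applies to $X$.
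\end{enumerate}
\end{example}

\begin{remark}\label{limits}
In the proof of Theorem \ref{key}, relative generation is used only to apply Lemma \ref{lifting}. Without it, the argument still produces lifts away from the relative base locus. However, Proposition \ref{obstruction} needs a lift at every point. This is why Corollary \ref{corC} does not cover all Gorenstein minimal models.
\end{remark}

\subsection{The Euler characteristic and the non-rational locus}

We finish by applying Lemma \ref{factor} to the composition factors supported on the singular locus.

\begin{proof}[Proof of Proposition \ref{propD}]
Let $\mu:\tilde X\to X$ be the resolution, and put $\cR=\omega_X/\mu_*\omega_{\tilde X}$. By Grauert--Riemenschneider vanishing,
\[\chi(\cR)=\chi(\omega_X)-\chi(\omega_{\tilde X}).\]
Since $X$ is Cohen--Macaulay, Kempf's criterion shows that the support of $\cR$ is exactly the non-rational locus. Let $\Sigma_1,\dots,\Sigma_c$ be its connected components, and write $\cR=\cR_1\oplus\dots\oplus\cR_c$ accordingly. It suffices to show that $\chi(\cR_i)\ge1$ for each $i$.

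By \eqref{inclusions}, the sheaf $\cR'=F_0\big(M_X/\IC_X\QQ^H(n)\big)$ is a subsheaf of $\cR$ of finite colength. It decomposes as $\bigoplus\cR'_i$ with $\cR'_i\subseteq\cR_i$. A composition series of $M_X/\IC_X\QQ^H(n)$ induces a filtration of $\cR'$ whose nonzero graded pieces have the form $S(N)$ with $N$ simple. Each of these has irreducible support, so it is supported on a single $\Sigma_i$. Hence $\cR'_i$ is filtered by the pieces supported on $\Sigma_i$, and $\chi(\cR'_i)\ge0$ by Lemma \ref{factor}(1).

If $\cR'_i\neq\cR_i$, then $\chi(\cR_i)>\chi(\cR'_i)\ge0$. If $\cR'_i=\cR_i$, then the last nonzero graded piece of $\cR_i$ is a quotient of $\omega_X$. It has positive Euler characteristic by Lemma \ref{factor}(2), so again $\chi(\cR_i)\ge1$.
\end{proof}

\end{document}
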